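\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\F{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\e{\varepsilon}
\def\oA{\overline{A}}
\def\oB{\overline{B}}
\def\oD{\overline{D}}
\def\oE{\overline{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\FF}[5]{{}_2F_1^{#1,#2}\!\left(\begin{array}{r|}#3\\#4\end{array}\ #5\right)}
\newcommand{\KF}[5]{{}_1F_1^{#1,#2}\!\left(\begin{array}{r|}#3\\#4\end{array}\ #5\right)}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A QUADRATIC HYPERGEOMETRIC TRANSFORMATION OVER FINITE FIELDS
IN EVERY DIMENSION}
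\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent 2020 \textit{Mathematics Subject Classification}. 11T24, 33C05, 33C70.

\noindent \textit{Key words and phrases}.
Hypergeometric functions over finite fields, Selberg sums, Gauss sums,
quadratic transformations, characteristic two.

\begin{abstract}
Evans and Greene proved a finite field analogue of a quadratic ${}_2F_1$
transformation of Gauss, for fields of odd order and under three restrictions
on the characters. We extend it to $n$-dimensional sums of Selberg type for
every $n$ (Theorem 2), and to fields of even order, where one side becomes
confluent (Theorem 3). We then remove every restriction on the characters by
finding the exact correction terms (Theorem 4).
\end{abstract}

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$, where $p=2$ is allowed.
The letters $A,B,C,D,\chi$ stand for characters of $\F_q^*$, given the value
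$0$ at $0$. We write $\e$ for the trivial character and, when $q$ is odd,
$\phi$ for the quadratic one. Put
\[
\psi(y)=\exp\bigl(2\pi i\,\mathrm{Tr}_{\F_q/\F_p}(y)/p\bigr),\qquad
G(A)=\sum_{y\in\F_q}A(y)\psi(y).
\]
Then $G(\e)=-1$, and $G(A)G(\oA)=A(-1)q$ for $A\ne\e$. For odd $q$ there is the
Hasse--Davenport duplication formula \cite[p.~351]{BEW}
\begin{equation}\label{HD}
A(4)G(A)G(A\phi)=G(A^2)G(\phi).
\end{equation}

Let $M_n$ be the set of monic polynomials of degree $n$ in $\F_q[t]$.
If $f\in M_n$ has roots $y_1,\dots,y_n$ and $r$ irreducible factors, set
\[
N_f(h)=\prod_i h(y_i),\qquad \sgn(f)=(-1)^{n-r},\qquad
D\ang f=\sgn(f)\,D\Bigl(\prod_{i<j}(y_i-y_j)^2\Bigr).
\]
For $n\ge0$ and $x\in\F_q$, define
\begin{equation}\label{def2}
\begin{split}
&\FF nD{A,B}Cx\\
&\quad=\frac{\e(x)}{q^n}\sum_{f\in M_n}
D\ang f\,B(N_f(t))\,\oB C(N_f(t-1))\,\oA(N_f(1-xt)),
\end{split}
\end{equation}
\begin{equation}\label{def1}
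\begin{split}
&\KF nDBCx\\
&\quad=\frac{\e(x)}{q^n}\sum_{f\in M_n}
D\ang f\,B(N_f(t))\,\oB C(N_f(t-1))\,\psi(xy_1+\dots+xy_n).
\end{split}
\end{equation}
When $n=1$, the character $D$ drops out and \eqref{def2} is Greene's ${}_2F_1$
\cite[p.~82]{Gr}. When $x=1$, \eqref{def2} is a Selberg character sum
\cite{An,Ev}. Sums of this general kind were studied by Patterson \cite{Pa},
who related them to metaplectic Eisenstein series and determined their
behavior under fractional linear substitutions.

Let $n\ge1$. Our first three results assume that
\begin{equation}\label{hyp}
BD^j\ne\e\qquad\text{for } 1\le j\le 2n.
\end{equation}
This excludes at most $2n$ characters $B$ and puts no condition on $D$.
In particular, $n$ may exceed $p$ and the order of $D$. Write
\[
c_n=\prod_{i=1}^n\frac{D(-1)\,G(D^2)\,G(BD^{2i-1})}{G(D)\,G(BD^{2i})}.
\]

\begin{lem}
Assume \eqref{hyp}. Let $a,b\in\F_q$ with $b(a^2-4b)\ne0$, and put
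\[
Q=t^2+at+b,\qquad \Lambda=4bt^2-(1-at)^2.
\]
For a monic irreducible $\pi$ with root $\tau$, let $\eta(\pi)=1$ if
$\tau Q(w)=w$ is solvable in $\F_q(\tau)$, and $\eta(\pi)=-1$ otherwise.
Extend $\eta$ completely multiplicatively. Then
\begin{equation}\label{lin}
\begin{split}
&\sum_{f\in M_n}D\ang f\,\eta(f)\,D(N_f(\Lambda))\,B(f(0))\\
&\qquad=c_n\,D(b)^{n(n+1)/2}\sum_{f\in M_n}
D^2\ang f\,\oB\,\oD^{2n-1}(N_f(Q))\,B(f(0)).
\end{split}
\end{equation}
\end{lem}

Lemma 1 takes the place of the linear transformation in \cite[Lemma 1]{EG}.
It yields the next two theorems.

\begin{thm}
Let $q$ be odd, let $D=\phi\oA$, and assume \eqref{hyp}. For every
$x\in\F_q$ other than $-1$,
\begin{equation}\label{odd}
\begin{split}
&\FF nD{A,B}{A^{2n}}{\frac{4x}{(1+x)^2}}\\
&=c_n\,B^{2n}(1+x)\,D^{n(n-1)}\bigl(x(1+x)^2\bigr)\
\FF n{D^2}{BD^{2n-1},B}{\oD^{2n-1}}{x^2}.
\end{split}
\end{equation}
\end{thm}

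For $n=1$, condition \eqref{hyp} says that $\phi A\oB$ and $A^2\oB$ are
nontrivial. If $A$ is nontrivial too, then \eqref{HD} gives
\[
c_1=\frac{\oA(4)\,\phi B(-1)\,G(A^2\oB)\,G(\phi\oA B)}{G(\phi)\,G(A)},
\]
and \eqref{odd} is the theorem of Evans and Greene \cite[Theorem 2]{EG},
which Greene had conjectured in 1984. Other treatments of the quadratic
${}_2F_1$ transformations, and of further transformations, are due to Fuselier,
Long, Ramakrishna, Swisher and Tu \cite{FLRST} and to Otsubo \cite{Ot}.
Hoffman and Tu \cite{HT} deduce finite field transformations from complex ones,
up to an undetermined twist. We know of no earlier occurrence of \eqref{odd}
for $n\ge2$. The new feature there is that the character of the discriminant
changes from $D$ to $D^2$.

In characteristic $2$ the argument $4x/(1+x)^2$ vanishes and there is no
$\phi$. The transformation survives with a confluent function on the left.

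\begin{thm}
Let $q$ be even and assume \eqref{hyp}. For every $x\in\F_q$ other than $1$,
\begin{equation}\label{even}
\begin{split}
&\KF nDB{\oD^{2n}}{\frac{x}{(1+x)^2}}\\
&=c_n\,B^{2n}(1+x)\,D^{n(n-1)}\bigl(x(1+x)^2\bigr)\
\FF n{D^2}{BD^{2n-1},B}{\oD^{2n-1}}{x^2}.
\end{split}
\end{equation}
\end{thm}

Hypothesis \eqref{hyp} cannot simply be omitted. If $n=1$, $B=D=\e$ and
$x\notin\{0,\pm1\}$, the two sides of \eqref{odd} or \eqref{even} are $-2/q$ and
$(q-3)/q$. The last theorem supplies the missing terms. Put
$\omega_0(\chi,D)=1$, and for $k\ge1$ put
\[
\omega_k(\chi,D)=
\begin{cases}
(q^{-1}-1)\,D(-1)^{k(k-1)/2}\,G(D^k)/G(D)^k,&\text{if }\chi D^{k-1}=\e,\\
0,&\text{otherwise.}
\end{cases}
\]

\begin{thm}
Let $q$, $B$, $D$ be arbitrary, let $x\in\F_q\setminus\{0,\pm1\}$, and put
$C=\oB\,\oD^{2n-1}$. Let $P_m$ be the left side of \eqref{odd} (for $q$ odd,
with $A=\phi\oD$) or of \eqref{even} (for $q$ even), with $m$ in place of $n$.
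Then
\begin{equation}\label{all}
\begin{split}
&\sum_{k=0}^n\omega_k(C\oD,D)\,D^{2k}\Bigl(\frac{1-x}{1+x}\Bigr)P_{n-k}
=c_n\,B^{2n}(1+x)\,D^{n(n-1)}\bigl(x(1+x)^2\bigr)\\
&\quad\times\sum_{\substack{k,l\ge0\\k+l\le n}}
\omega_k(C,D^2)\,\omega_l(C,D^2)\,C^{k+l}D^{4kl}(1-x^2)\,
\oB^l\oD^{4l(n-l)}(x^2)\\
&\qquad\qquad\times\FF{n-k-l}{D^2}{BD^{2n-1-4l},B}{\oD^{2n-1-4k}}{x^2}.
\end{split}
\end{equation}
\end{thm}

Under \eqref{hyp}, only the terms with $k=l=0$ remain in \eqref{all}.
The proofs of Lemma 1 and Theorems 2 and 3 are elementary. Theorem 4 is deduced
from them with $\ell$-adic sheaves, by means of Deligne's fibre functor
\cite{Ka}.

\medskip
\noindent\emph{Remark}:
Over the complex numbers, multivariate quadratic transformations have been
proved by Rains and Vazirani \cite{RV} and by van de Bult \cite{vdB}. The shape
of \eqref{odd} was suggested by the quadratic identities for conformal blocks
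in \cite{FLNO,HJS}. Our induction adds a variable and lowers the dimension by a
transform in that variable; this idea occurs for integrals in \cite{Na} and
\cite[Proposition 4.1]{vdB}. The use of double sums of resultants is due to
Anderson \cite{An}.

\section{Proof of Lemma 1}

Write
\[
E_j=BD^j,\quad g_j=G(\oE_j),\quad \gamma=D(-1),\quad \delta=4b-a^2,\quad
\sigma=\sgn(Q).
\]
We place each side of \eqref{lin} in a sequence of functions on $\F_q^2$, and
show that the two sequences obey the same recursion up to constants.

\step{Step 1: Gauss sums modulo polynomials.}
For $h\in\F_q((1/t))$, let $e(h)$ be the value of $\psi$ at the coefficient of
$1/t$. For rational $h$, that coefficient is the sum of the residues at the
finite poles. For a Dirichlet character $X$ modulo a monic $f$, put
\[
\tau(X,\mu)=\sum_{s\bmod f}X(s)\,e(\mu s/f).
\]
A rational $\mu$ with denominator prime to $f$ is first reduced modulo $f$.
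If $X,Y$ have coprime moduli $f,h$, the Chinese remainder theorem gives
\begin{equation}\label{crt}
\tau(XY,\mu)=X(h)\,Y(f)\,\tau(X,\mu)\,\tau(Y,\mu).
\end{equation}
All our characters depend only on $s$ modulo the radical $\rad f$.
Translating $s$ by multiples of $\rad f$ shows that
\begin{equation}\label{van}
\tau(X,\mu)=0\quad\text{unless } f/\rad f \text{ divides }\mu.
\end{equation}
When $X=\chi\circ N_f$, we write $g_\chi(\mu,f)$ for $\tau(X,\mu)$. By
\eqref{crt}, \eqref{van} and the Hasse--Davenport lifting theorem
\cite[Chapter 11]{BEW},
\begin{equation}\label{lift}
g_\chi(\mu,f)=G(\chi)^{\deg f}\sgn(f)\,\chi(N_f(f'/\mu))
\qquad\text{if }(\mu,f)=1.
\end{equation}

Let $X$ be nontrivial. Its sum over $M_m$ vanishes if the modulus has degree at
most $m$. If the modulus has degree $m+1$ and $X$ restricts to
$\overline\chi$ on $\F_q^*$, then
\begin{equation}\label{and}
\sum_{f\in M_m}X(f)=\frac1q\sum_{\lambda\in\F_q}\psi(-\lambda)\tau(X,\lambda)
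=\frac{\chi(-1)G(\chi)}q\,\tau(X,1).
\end{equation}

\step{Step 2: Quadratic Gauss sums.}
Over a finite field with $r$ elements, the sum of a nontrivial additive
character over the values of a nondegenerate binary quadratic form is $r$ if
the form is isotropic and $-r$ otherwise. This holds in every characteristic,
since the form is either a product of two linear forms or a norm form.

On $\F_q((1/t))^2$ consider the quadratic form
\[
\theta(w)=t(bw_1^2-aw_1w_2+w_2^2)+w_1w_2 .
\]
Its polar form is $\beta(w,w')=w^{T}\Gamma w'$, where
\[
\Gamma=\begin{pmatrix}2bt&1-at\\1-at&2t\end{pmatrix},\qquad\det\Gamma=\Lambda.
\]
The dual of the lattice $\cA=\F_q[t]^2$ under $e\circ\beta$ is
$\cA^*=\Gamma^{-1}\cA$. As $\Gamma/t$ is invertible over $\F_q[[1/t]]$, the
vectors $z^*=\Gamma^{-1}z$ with $z=(u,v)\in\F_q^2$ represent $\cA^*/\cA$.
On $\F_q^2$ we also use the coordinates
\[
c=(2u+av)/\delta,\qquad d=(au+2bv)/\delta .
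\]
We have
\[
\theta(z^*)=\frac{t(u^2+auv+bv^2)-uv}{\Lambda}=\sum_{i\ge1}H_i\,t^{-i},
\]
where the functions $H_i=H_i(z)$ satisfy
\begin{equation}\label{H}
\begin{gathered}
H_1=(u^2+auv+bv^2)/\delta=bc^2-acd+d^2,\\
H_2=-(uv+2aH_1)/\delta=-cd,\qquad \delta H_{i+2}+2aH_{i+1}=H_i .
\end{gathered}
\end{equation}
Moreover $e(\beta(z^*,z'^*))=\psi(u'c+v'd)=\psi(uc'+vd')$. Define the
invertible Fourier transform
\[
\cF K(z)=\frac\sigma q\sum_{z'\in\F_q^2}K(z')\,\psi(u'c+v'd).
\]
For $\rho=s/f\in\F_q(t)$ in lowest terms, put
\[
\Phi_\rho(z)=(\sigma/q)^{\deg f}\sum_{w\in\cA/f\cA}e\bigl(\rho\,\theta(z^*+w)\bigr).
\]
Then, for $h\in\F_q[t]$,
\begin{equation}\label{phi}
\Phi_0=1,\qquad \Phi_{\rho+h}=e(h\theta(z^*))\,\Phi_\rho,\qquad
\cF\Phi_\rho=\Phi_{-1/\rho}\quad(\rho\ne0).
\end{equation}

The first two formulas are clear. The third is a case of the reciprocity law
for quadratic Gauss sums (cf.\ \cite{We}), and we include a proof. Let $S_1$ be
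the mean of the periodic function $e(\rho\theta(w)+\beta(w,z^*))$ on $\cA^*$,
and $S_2$ the mean of $e(-\theta(w)/\rho)$ on $z^*+\cA$. Then
\[
\cF\Phi_\rho(z)=(\sigma q)^{\deg f+1}S_1,\qquad
\Phi_{-1/\rho}(z)=(\sigma q)^{\deg s}S_2 .
\]
So we need $S_1=(\sigma q)^{r-1}S_2$, where $r=\deg\rho$. Let $\cB_m$ be the set
of vectors of degree less than $m$, and give $\cB_0$ volume $1$. The annihilator
of $\cB_m$ is $\cB_{-m-1}$. For large $m$, Poisson summation gives
\[
q^{2m}S_1=\sum_{w'\in z^*+\cA}\int_{\cB_m}e\bigl(\rho\theta(w)+\beta(w,w')\bigr)\,dw .
\]
Translation by $\cB_{-m-r-1}$ shows that the integral vanishes unless
$w'\in\cB_{m+r}$. For these $q^{2m+2r}$ vectors $w'$ we complete the square, and
obtain
\[
S_1=q^{2r}IS_2,\qquad I=\int_{\cB_m}e(\rho\theta(w))\,dw .
\]
The vectors of degree $i$ contribute nothing to $I$ when $r+1+2i\ge0$, as one
sees on translating by $t^{-r-2-i}\F_q^2$. If $r$ is odd, the remaining set has
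volume $q^{-r-1}$ and the integrand is $1$ there. If $r$ is even, the remaining
set has volume $q^{-r}$. The integrand is then $\psi$ of a nonzero multiple of
the form $bw_1^2-aw_1w_2+w_2^2$ in the top coefficients, so its mean is
$\sigma/q$. In both cases $I=(\sigma q)^{-r-1}$, which proves \eqref{phi}.

\step{Step 3: The left sequence.}
Summing over coprime pairs $(f,s)$ with $f\in M_m$, define
\begin{align*}
L_{2m}&=\sum_{\deg s<m}D(N_f(s))\,E_1(f(0))\,\Phi_{s/f},\\
L_{2m+1}&=\sum_{\deg s\le m}D(N_f(s))\,E_1(s(0))\,\Phi_{s/f}.
\end{align*}
Thus $L_0=1$. Put $L_j=0$ for $j<0$. We claim that, for indices
$j=2m$ or $2m+1$ between $1$ and $2n$,
\begin{align}
\cF L_{2m}&=\begin{cases}
\gamma^mB(-1)\,g_{2m}\,E_{2m}(cd)\,L_{2m-1},&cd\ne0,\\
q\,g_{2m-1}\,E_{2m-1}(H_1/\delta)\,L_{2m-3},&cd=0,
\end{cases}\label{Le}\\
\cF L_{2m+1}&=\begin{cases}
E_1(-1)\,g_{2m+1}\,E_{2m+1}(H_1)\,L_{2m},&H_1\ne0,\\
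\gamma^{m+1}q\,g_{2m}\,E_{2m}(cd)\,L_{2m-2},&H_1=0.
\end{cases}\label{Lo}
\end{align}

By \eqref{phi}, $\cF$ replaces $s/f$ by $-f/s$. Write $s=-\tilde s/\lambda$
with $\tilde s$ monic, and $r=\lambda f$, so that $-f/s=r/\tilde s$.
If $j=2m$ and $\deg\tilde s=m-i$, then
\[
D(N_f(s))E_1(f(0))=\gamma^{mi}\,\oE_{j+1-i}(\lambda)\,D(N_{\tilde s}(r))\,E_1(r(0)),
\]
and we divide $r=th\tilde s+\tilde r$ with $\deg\tilde r\le\deg\tilde s$.
If $j=2m+1$ and $\deg\tilde s=m+1-i$, then
\[
D(N_f(s))E_1(s(0))=E_1(-1)\gamma^{m(i-1)}\,\oE_{j+1-i}(\lambda)\,
D(N_{\tilde s}(r))\,E_1(\tilde s(0)),
\]
and we divide $r=h\tilde s+\tilde r$ with $\deg\tilde r<\deg\tilde s$.

In both cases $1\le i\le(j+1)/2$, and
$h=h_0+\dots+h_{i-2}t^{i-2}+\lambda t^{i-1}$. By \eqref{phi}, the sum over
$(\tilde s,\tilde r)$ is $L_{j+1-2i}$, and the sum over $h$ is
\[
\sum_h\oE_{j+1-i}(\lambda)\,
\psi(h_0H_\nu+\dots+h_{i-2}H_{\nu+i-2}+\lambda H_{\nu+i-1}),
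\]
with $\nu=2$ for even $j$ and $\nu=1$ for odd $j$. This sum vanishes unless
$H_\nu=\dots=H_{\nu+i-2}=0$, and then by \eqref{hyp} it equals
$q^{i-1}g_{j+1-i}E_{j+1-i}(H_{\nu+i-1})$. By \eqref{H}, two consecutive zeros
among the $H_i$ force all later ones to vanish. Hence only $i=1$ and $i=2$
contribute, and they give the two lines of \eqref{Le} and \eqref{Lo}.

\step{Step 4: The right sequence.}
Let $m\ge1$. For polynomials $f=\sum f_it^i$ and $s=\sum s_it^i$ of degrees at
most $m$ and $m-1$, put
\[
W(f,s)=D^2(\Res(f,s))\,\oE_{2m-1}(N_Q(f)),
\]
with the resultant taken for the formal degrees $m$ and $m-1$. Summing over
pairs $(f,s)$ up to a common nonzero scalar, define
\[
U_m(c,d)=\sum_{\substack{s_0=cf_0\\s_{m-1}=df_m}}W(f,s)B(f_0f_m),\qquad
V_m(c,d)=\sum_{\substack{f_0=bcs_0\\f_m=ds_{m-1}}}W(f,s)B(s_0s_{m-1}).
\]
We may take $f\in M_m$ in $U_m$, and $s\in M_{m-1}$ in $V_m$. Scaling $(c,d)$ by
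$\lambda$ multiplies $U_m$ by $D^{2m}(\lambda)$ and $V_m$ by
$\oE_m^2(\lambda)$. Replacing $(f,s)$ by $(t^mf(b/t),t^{m-1}s(b/t))$ multiplies
$W$ by $\oE_1^m(b)$. It follows that
\begin{equation}\label{sym}
U_m(d/b,c)=\oD^m(b)\,U_m(c,d),\qquad V_m(d/b,c)=E_m(b)\,V_m(c,d).
\end{equation}
With $\mu=v-u/t$, define
\[
R_{2m}(z)=\sum_{f\in M_m}B(f_0)\,\oE_{2m-1}(N_f(Q))\,g_{D^2}(\mu,f),\qquad
R_{2m-1}(z)=V_m(c,d).
\]
Put $R_0=1$, and $R_j=0$ for $j<0$. For $\deg s<m$, the residues of $\mu s/f$ at
the roots of $f$ add up to $us_0/f_0+vs_{m-1}$. Therefore
\begin{equation}\label{RU}
R_{2m}(z)=\sum_{c',d'}U_m(c',d')\psi(uc'+vd'),\qquad \cF R_{2m}=\sigma q\,U_m(c,d).
\end{equation}
We claim that, for indices between $1$ and $2n$,
\begin{align}
\cF R_{2m}&=\begin{cases}
\sigma q\,E_m(b)\,E_{2m}(cd)\,R_{2m-1},&cd\ne0,\\
qB(b)G(E_{2m})\,g_{2m-1}^2\,g_{2m-2}^{-1}\,E_{2m-1}(H_1/\delta)\,R_{2m-3},&cd=0,
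\end{cases}\label{Re}\\
\cF R_{2m+1}&=\begin{cases}
q^{-1}g_{2m+1}^2\,E_{2m+1}(H_1/b)\,R_{2m},&H_1\ne0,\\
E_1(-1)\,\oE_{3m}(b)\,g_{2m+1}\,g_{2m-1}\,E_{2m}(cd)\,R_{2m-2},&H_1=0.
\end{cases}\label{Ro}
\end{align}

We begin with \eqref{Re}. If $cd\ne0$, the same pairs occur in $U_m(c,d)$ and in
$V_m(1/(bc),1/d)$. So by scaling and \eqref{sym},
\[
U_m(c,d)=\oB(cd)\,V_m(1/(bc),1/d)=E_m(b)\,E_{2m}(cd)\,V_m(c,d).
\]
If $cd=0$ and $m=1$, then $s=0$ and $U_1=0$. From now on let $m\ge2$.

Suppose $d=0\ne c$. In $U_m(c,0)$ write $s=(cf_0/h_0)h$, where $h$ is monic,
$\deg h\le m-2$ and $h_0\ne0$. The summand is $D^{2m}(c/h_0)X(f)$, where
\[
X(f)=D^2(N_h(f))\,\oE_{2m-1}(N_Q(f))\,E_{2m}(f_0).
\]
This is a character modulo $hQt$, nontrivial because $E_{2m}\ne\e$. Hence only
$h\in M_{m-2}$ contribute, and for these $X$ restricts to $\oE_2$.
By \eqref{crt}--\eqref{and} and $N_Q(Q')=\delta$,
\[
U_m(c,0)=\sigma\,G(E_{2m})\,g_{2m-1}^2\,\oE_{2m-1}(\delta)\,D(b)\,D^{2m}(c)\,S,
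\]
where
\[
S=\frac{B(-1)G(E_2)G(D^2)^{m-2}}{q}\sum_{h\in M_{m-2}}
D^2\ang h\,\oE_{2m-3}(N_h(Q))\,E_2(h_0).
\]
In $V_{m-1}(c,0)$ write $f=(bcs_0/h_0)h$ in the same way. The summand is
$\oE_{m-1}^2(bc/h_0)\,\oE_{2m-3}(N_Q(h))$ times the nontrivial character
$D^2(N_h(s))\oE_{2m-2}(s_0)$ modulo $ht$. Summing over $s\in M_{m-2}$ by
\eqref{and}, we get
\[
V_{m-1}(c,0)=g_{2m-2}\,\oE_{m-1}^2(bc)\,S.
\]
Since $H_1=bc^2$ here, these two evaluations prove \eqref{Re} for $d=0\ne c$.
The substitution $(c,d)\mapsto(d/b,c)$ divides $H_1$ by $b$. By \eqref{sym} it
multiplies both sides by $\oD^m(b)$, so the case $c=0\ne d$ follows.

If $c=d=0$, a nonzero $s$ has degree at most $m-2$ and vanishes at $0$, say to
order $i$. The summand of $U_m$ is then a multiple of a character of $f$ modulo
$sQ$, whose component at $t$ is $E_{2i}\ne\e$. Thus $U_m(0,0)=0$, and \eqref{Re}
is proved.

For \eqref{Ro}, the residue calculation used for \eqref{RU} gives
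\[
\cF R_{2m+1}(z)=\frac\sigma q\sum_{s\in M_m}B(s_0)\,\tau(X_s,\mu),
\]
where $X_s(f)=D^2(N_s(f))\,\oE_{2m+1}(N_Q(f))$ has modulus $sQ$. Note that
$N_Q(\mu)=\delta H_1/b$. If $H_1\ne0$, then by \eqref{van} only those $s$ prime
to $Q$ contribute, and \eqref{crt} and \eqref{lift} give the first line of
\eqref{Ro}. If $z=0$, every term vanishes. Indeed, the component of $X_s$ at a
prime factor of $Q$ is $\oE_{2m+1-2i}$ composed with the norm, for some
$0\le i\le m$, and this is nontrivial.

It remains to treat $H_1=0$, $z\ne0$. Then $Q=(t-\xi)(t-\xi')$ with $u=\xi v$,
so $\sigma=1$ and $\mu=v(t-\xi)/t$. An $s$ prime to $Q$ contributes $0$, because
$\mu(\xi)=0$ and $E_{2m+1}\ne\e$. By \eqref{van} we are left with $s=(t-\xi)h$,
where $h\in M_{m-1}$ is prime to $Q$. Apply \eqref{crt} to the moduli $(t-\xi)Q$
and $h$. The Gauss sum modulo $(t-\xi)Q$ equals
\[
q\,g_{2m-1}\,g_{2m+1}\,\oE_{2m-1}\bigl(\xi(\xi-\xi')/v\bigr)\,
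\oE_{2m+1}\bigl(\xi'(\xi'-\xi)/v\bigr).
\]
The product of the other three factors in \eqref{crt} is
\[
\oE_{2m-1}(N_h(Q))\,D^4(h(\xi))\,g_{D^2}(\mu,h)
=\oE_{2m-3}(N_h(Q))\,g_{D^2}(v-\xi'v/t,h).
\]
Summation over $h$ therefore gives
\[
\cF R_{2m+1}(z)=g_{2m-1}g_{2m+1}\,\oE_{2m+1}\Bigl(\frac{b\delta}{v^2}\Bigr)
D\Bigl(\frac{-\delta\xi^2}{v^2}\Bigr)B(-\xi)\,R_{2m-2}(\xi'v,v).
\]
Now $(\xi'v,v)=\xi^{-1}(bv,u)$, so by \eqref{sym}, \eqref{RU} and scaling,
\[
R_{2m-2}(\xi'v,v)=D^{m-1}(\xi^2/b)\,R_{2m-2}(z).
\]
Also $cd=\xi v^2/\delta$ by \eqref{H}. This yields the second line of
\eqref{Ro}.

\step{Step 5: Comparison.}
Put
\[
k_{2m}=\sigma\gamma^mE_m(b)\,G(E_{2m}),\qquad
k_{2m+1}=\oE_{2m+1}(b)/G(E_{2m+1}).
\]
By \eqref{hyp}, $g_jG(E_j)=E_j(-1)q$ for $1\le j\le2n$. Hence the coefficient in
the first line for $\cF R_j$ is $k_j$ times that for $\cF L_j$. For $j\ge3$, the
ratio of the coefficients in the second lines is
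\[
\frac{B(b)\,G(E_{2m})\,g_{2m-1}}{g_{2m-2}}\qquad\text{or}\qquad
\frac{\gamma^mB(-1)\,\oE_{3m}(b)\,g_{2m+1}\,g_{2m-1}}{q\,g_{2m}},
\]
according as $j=2m$ or $j=2m+1$. In each case this equals
$k_jk_{j-1}k_{j-2}$. Since $\cF$ is injective, induction gives
$R_j=k_1\cdots k_jL_j$ for $0\le j\le2n$. In particular,
\begin{equation}\label{RL}
R_{2n}=\sigma^n\gamma^{n(n+1)/2}\,\oD(b)^{n(n-1)/2}
\prod_{i=1}^n\frac{G(E_{2i})}{G(E_{2i-1})}\cdot L_{2n}.
\end{equation}

We evaluate \eqref{RL} at $z=(0,1)$. By \eqref{lift}, $R_{2n}(0,1)$ is
$G(D^2)^n$ times the sum on the right of \eqref{lin}. At this point
$\theta(z^*)=bt/\Lambda$, and for the pairs $(f,s)$ in $L_{2n}$,
\[
\Phi_{s/f}(0,1)=(\sigma/q)^n\sum_{w\in\cA/f\cA}e\bigl(s(\theta(w)+w_2)/f\bigr).
\]
Suppose that a prime $\pi$ divides both $f$ and $\Lambda$. Modulo $\pi$, the form
$\theta$ is a multiple of the square of a linear form. A nonzero vector
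$w^\circ$ in its kernel has nonzero second coordinate, since $\theta(1,0)=bt$
and $\pi\ne t$. Translating $w$ by multiples of $(f/\pi)w^\circ$ shows that the
sum is $0$.

If $f$ is prime to $t\Lambda$, completing the square gives
\[
\Phi_{s/f}(0,1)=\sigma^n\eta(f)\,e(\mu_0s/f),\qquad
\mu_0\equiv-bt/\Lambda\pmod f.
\]
Here we used $\sum_we(s\theta(w)/f)=q^n\eta(f)$, which it suffices to check for
$f=\pi^r$. For $r=1$ it follows from the first sentence of Step 2, as
$\theta(1,-w)=tQ(w)-w$. For $r\ge2$, translation by $\pi^{r-1}\cA$ restricts $w$
to $\pi\cA$, so the sum is $q^{2\deg\pi}$ times the sum for $\pi^{r-2}$.

We can now sum over $s$ by \eqref{lift}. The result is that $L_{2n}(0,1)$ is
$\sigma^n\gamma^{n(n-1)/2}\,\oD(b)^nG(D)^n$ times the left side of \eqref{lin}.
Substitution in \eqref{RL} proves Lemma 1.

\section{Proof of Theorem 2}

We keep the notation $E_j$, $\gamma$. For $x=0$, each side of \eqref{odd}
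contains the factor $\e(0)=0$. Let $x\notin\{0,\pm1\}$, and apply Lemma 1 with
\[
Q=(t-1)(t-x^{-2}),\qquad b=x^{-2}.
\]
The sum on the right of \eqref{lin} is then $\gamma^nE_{2n-1}^n(x^2)\,q^n$ times
the ${}_2F_1$ on the right of \eqref{odd}.

On the left of \eqref{lin}, replace each root $\tau$ of $f$ by $y$, where
\[
\tau=\frac{\kappa y}{1-y},\qquad\kappa=\frac{x^2}{(1+x)^2}.
\]
This is a bijection from the $f\in M_n$ with $f(-\kappa)\ne0$ to those with
$f(1)\ne0$. No term is lost, because $\Lambda(-\kappa)=0$. The bijection
preserves $\sgn$, and with $Z=4x/(1+x)^2$ we have
\[
\tau_i-\tau_j=\frac{\kappa(y_i-y_j)}{(1-y_i)(1-y_j)},\qquad
\Lambda(\tau)=-\frac{1-Zy}{(1-y)^2}.
\]
So the left side of \eqref{lin} equals $\gamma^nB^nD^{n(n-1)}(\kappa)$ times
\begin{equation}\label{mob}
\sum_{f\in M_n}D\ang f\,B(N_f(t))\,\oE_{2n}(N_f(t-1))\,
D(N_f(1-Zt))\,\tilde\eta(f),
\end{equation}
where $\tilde\eta(f)$ is the value of $\eta$ at the polynomial with roots
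$\tau_i$. Since
\[
\oD^{n(n+1)}(x)\,E_{2n-1}^n(x^2)\,\oB^n\oD^{n(n-1)}(\kappa)
=B^{2n}(1+x)\,D^{n(n-1)}\bigl(x(1+x)^2\bigr),
\]
the sum \eqref{mob} is $q^n$ times the right side of \eqref{odd}. Up to here the
parity of $q$ has played no role. For odd $q$, the quadratic $\tau Q(w)-w$ has
discriminant $-\Lambda(\tau)$, so $\tilde\eta(f)=\phi(N_f(1-Zt))$ in every
nonzero term. This proves \eqref{odd} for $x\ne1$.

For $x=1$ we need the Anderson--Evans evaluation \cite{An,Ev} in the following
form. Let $\chi_0\chi_1\chi_\infty D^{2n-2}=\e$. Suppose that $\chi_0D^i\ne\e$
for all $0\le i<n$, or that $\chi_\infty D^i\ne\e$ for all such $i$. Then
\begin{equation}\label{sel}
\begin{split}
&\sum_{f\in M_n}D\ang f\,\chi_0(f(0))\,\chi_1(f(1))\\
&\quad=\gamma^{n(n-1)/2}\prod_{i=0}^{n-1}
\frac{\chi_1(-1)G(D^{i+1})G(\chi_0D^i)G(\chi_1D^i)G(\chi_\infty D^i)}{q\,G(D)}.
\end{split}
\end{equation}
Inverting the roots exchanges $\chi_0$ and $\chi_\infty$, so we may assume the
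first alternative. Let $T_n(\chi_0,\chi_1)$ be the same sum with $g_D(1,f)$ in
place of $D\ang f$. Expand $g_D(1,f)$ as a sum over $s$, and sum over $f$ first,
using \eqref{and} modulo $t(t-1)s$. This gives
\[
T_n(\chi_0,\chi_1)=\frac{\chi_1D^{n-1}(-1)}{q}
G(D^n)G(\chi_0)G(\chi_1)G(\chi_\infty D^{n-1})\,T_{n-1}(\chi_0D,\chi_1D),
\]
and \eqref{sel} follows by induction and \eqref{lift}.

At $x=1$, the ${}_2F_1$ on the left of \eqref{odd} is $q^{-n}$ times \eqref{sel}
with $(\chi_0,\chi_1,\chi_\infty)=(B,\phi\oE_{2n-1},\phi D)$. The first
alternative holds if $B\ne\e$. If $B=\e$, then $D$ has order greater than $2n$
and the second holds. The ${}_2F_1$ on the right is $\gamma^nq^{-n}$ times
\eqref{sel} for $D^2$ and $(B,\oE_{2n-1}^2,E_2)$, where the second alternative
holds. By \eqref{HD},
\[
\frac{G(D^i)G(\phi D^i)}{G(D^{2i})}=\oD^i(4)G(\phi),\qquad
\frac{G(\phi\oE_j)}{G(\oE_j^2)}=\frac{E_j(-4)G(\phi)G(E_j)}q
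\]
for $1\le i\le n$ and $n\le j<2n$. With $G(\phi)^2=\phi(-1)q$, these show that
the quotient of the two products is $c_nB^{2n}(2)D^{n(n-1)}(4)$. Theorem 2
follows.

\section{Proof of Theorem 3}

The case $x=0$ is again trivial. For $x\notin\{0,1\}$, we saw in Section 3 that
\eqref{mob} is $q^n$ times the right side of \eqref{even}. Now $Z=0$ and
$a=1/\kappa$. For $\tau\ne0,\kappa$, the equation
$\tau w^2+(1+a\tau)w+b\tau=0$ is solvable in $\F_q(\tau)$ exactly when
\[
\frac{b\tau^2}{(1+a\tau)^2}=\Bigl(\frac{xy}{(1+x)^2}\Bigr)^2
\]
has absolute trace $0$. Squaring preserves the absolute trace, so
\[
\tilde\eta(f)=\psi\Bigl(\frac{x(y_1+\dots+y_n)}{(1+x)^2}\Bigr).
\]
Thus \eqref{mob} is also $q^n$ times the left side of \eqref{even}, and
Theorem 3 is proved.

\section{Proof of Theorem 4}

Fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with
$\mathbb C$. Let $K$ be a bounded constructible complex on $\Gm$ over $\F_q$,
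with trace function $t_K$, and let $j$ be the inclusion of $\Gm$ in
$\mathbb P^1$. Put
\[
S^*(K)=\sum_{y\in\F_q^*}t_K(y)+t_{Rj_*K}(\infty).
\]
This is the trace of Frobenius on the cohomology of $\mathbb A^1$ with
coefficients in the extension of $K$ by zero, which is Deligne's fibre functor.
We use three known facts.

\begin{enumerate}
\item[(a)] $S^*$ is additive, and $S^*(K*K')=S^*(K)S^*(K')$, where $*$ is
multiplicative convolution with compact supports. Also $S^*(K)=0$ if the
cohomology sheaves of $K$ are geometrically sums of Kummer sheaves
\cite[Chapters 3 and 30]{Ka}.
\item[(b)] A class in the Grothendieck group is determined by its trace
functions over all the fields $\F_{q^r}$ \cite[Th\'eor\`eme 1.1.2]{La}.
\item[(c)] Let $\Gm$ act linearly with positive weights on an affine space $V$,
and trivially on a variety $Y$. For an equivariant complex on $V\times Y$, the
derived direct image to $Y$ is isomorphic to the restriction to $\{0\}\times Y$
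\cite[Lemma 6]{Br}.
\end{enumerate}

\step{Step 1: The identity holds for $S^*$.}
Fix $D$ and $x$. Consider $q^nP_n$, and $q^nB^{2n}(1+x)$ times the ${}_2F_1$ on
the right of \eqref{odd} and \eqref{even}. In these two sums, $B$ occurs only
through a factor $B(N_f(\varpi))$, where respectively
\[
\varpi=\frac t{t-1},\qquad\varpi=\frac{(1+x)^2\,t}{(t-1)(1-x^2t)}.
\]
The rest of each summand is the trace function of a lisse sheaf of rank one on
the open set where the summand is nonzero. Here $\sgn(f)$ comes from the sign
character of the symmetric group. Take direct images with compact supports under
$f\mapsto N_f(\varpi)$. We get complexes $K_1,K_2$ such that the two sums are
$\sum_yB(y)t_{K_i}(y)$.

Let $\cL_\chi$ and $\cG_i$ be the sheaves on $\Gm$ with trace functions $\chi(y)$
and $D^i(y)\psi(y)$. Let $K_2'$ be the constant twist of $K_2$ by
\[
\alpha=\bigl(\gamma\,G(D^2)/G(D)\bigr)^nD^{n(n-1)}\bigl(x(1+x)^2\bigr),
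\]
and form the class
\[
M=[K_1*\cG_2*\cG_4*\dots*\cG_{2n}]-[K_2'*\cG_1*\cG_3*\dots*\cG_{2n-1}].
\]
Over $\F_{q^r}$ the constant $\alpha$ becomes $\alpha^r$, by the lifting theorem.
So Theorems 2 and 3 over $\F_{q^r}$ show that $t_M$ is orthogonal to every
character of $\F_{q^r}^*$ that does not factor through the norm to $\F_q^*$.
Fourier inversion and (b) give
\[
M(-1)-M=\sum_\chi\bigl[R\Gamma_c(\Gm,M\otimes\cL_{\overline\chi})\otimes\cL_\chi\bigr],
\]
where $M(-1)$ is the Tate twist and $\chi$ runs over the characters of $\F_q^*$.
Tensoring with $\cL_B$ and using (a), we get $(q-1)S^*(M\otimes\cL_B)=0$ for every
$B$. As $\cG_i$ is wild at $\infty$, we have $S^*(\cG_i\otimes\cL_B)=G(BD^i)$.
By (a) again,
\begin{equation}\label{star}
S^*(K_1\otimes\cL_B)=c_n\,D^{n(n-1)}\bigl(x(1+x)^2\bigr)\,S^*(K_2\otimes\cL_B)
\quad\text{for all }B.
\end{equation}

\step{Step 2: The terms at infinity.}
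The following applies to either of our two sums, and also to the auxiliary sum
$\sum_{f\in M_n}D\ang f\chi(f(0))$ with $\varpi=1/t$. In this step and the next,
$D$ denotes whichever character is attached to the discriminant. In all three
cases, the zeros and poles of $\varpi$ on $\mathbb P^1$ are simple and rational.

Let $\cS_{k,\chi}$ be the sheaf on the affine space of monic polynomials of
degree $k$ with trace function $D\ang f\chi(f(0))$, extended by zero as usual.
Restrict it to the open set $f(0)\ne0$ and take the derived direct image to the
whole space. Let $\Omega_k(\chi)$ be the trace of the result at $f=t^k$, with
$\Omega_0=1$.

View $\mathbb P^n$ as the space of effective divisors of degree $n$ on
$\mathbb P^1$. Let $\cS$ be the sheaf of the whole summand, placed on the graph
of $N_f(\varpi)$ in $\mathbb P^n\times\Gm$ and extended by zero. By proper base
change, the term at $\infty$ in $S^*$ is the sum of the traces of $Rj_*\cS$ at
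the points $(\Delta,\infty)$ with $\Delta\in\mathbb P^n(\F_q)$.

Write $\Delta=\sum_\xi k_\xi\,\xi+\Delta'$, where $\xi$ runs over the zeros and
poles of $\varpi$, and $\Delta'$ avoids them. Addition of divisors with disjoint
supports is \'etale. So near $\Delta$ we may use as coordinates a divisor near
$\Delta'$ together with monic polynomials $f_\xi$ of degree $k_\xi$ in $t-\xi$
(in $1/t$ if $\xi=\infty$). We have
\begin{equation}\label{mult}
D\ang{fh}=D\ang f\,D\ang h\,D^2(N_f(h)).
\end{equation}
Thus, up to a factor lisse at $\Delta$, the sheaf of the summand is the external
product of sheaves $\cS_{k_\xi,\chi_\xi}$ and a sheaf in the remaining variable.
Here $\chi_\xi$ is the character of the summand at $\xi$. After multiplying the
local coordinate $v$ at $\infty$ by a unit, the graph has the equation
\begin{equation}\label{graph}
v\prod_{\text{zeros }\xi}f_\xi(0)=\prod_{\text{poles }\xi}f_\xi(0).
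\end{equation}

Let $k_0$ and $k_\infty$ be the sums of the $k_\xi$ over the zeros and over the
poles. If $k_\infty=0$, the graph stays away from $(\Delta,\infty)$ and the
stalk vanishes.

If $k_0,k_\infty>0$, let $\lambda\in\Gm$ multiply the roots of $f_\xi$ by
$\lambda^{(q-1)k_0}$ at the poles and by $\lambda^{(q-1)k_\infty}$ at the zeros.
This action fixes $v$, preserves \eqref{graph}, and makes the external product
equivariant. Direct images commute with each other, so by (c), $Rj_*$ commutes
with restriction to the fixed locus. The sheaf is zero on that locus, and the
stalk again vanishes.

If $k_0=0<k_\infty$, then by \eqref{graph} we are taking the direct image from
the set where every $f_\xi(0)$ is nonzero. By the K\"unneth formula, each pole
contributes the factor $\Omega_{k_\xi}(\chi_\xi)$.

This gives the following rule. To obtain $S^*$, admit into the sum the
polynomials $f$ with a root of any multiplicity $k$ at a pole $\xi$ of $\varpi$.
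Split the summand by \eqref{mult}, and replace the vanishing factor
$D\ang{f_\xi}\chi_\xi(f_\xi(0))$ by $\Omega_k(\chi_\xi)$.

\step{Step 3: The constants $\Omega_k$.}
We show that
\begin{equation}\label{Om}
\Omega_k(\chi)=q^k\omega_k(\chi,D).
\end{equation}
For the auxiliary sum, scaling the roots shows that the complex on $\Gm$ becomes
constant after pullback by the $n(q-1)$-th power map. So $S^*=0$ by (a). Put
\[
Z_n(\chi)=\sum_{f\in M_n}g_D(1,f)\chi(f(0)),\qquad
a_k=\gamma^{k(k-1)/2}G(D)^k\,\Omega_k(\chi).
\]
By Step 2 and \eqref{lift}, the equation $S^*=0$ reads
\begin{equation}\label{rec}
\sum_{k=0}^n\gamma^{k(n-k)}a_k\,Z_{n-k}(\chi D^{2k})=0\qquad(n\ge1).
\end{equation}
These equations and $a_0=1$ determine the $a_k$. It is therefore enough to check
them for the values given by \eqref{Om}. For $k\ge1$ these are
$a_k=(1-q)q^{k-1}G(D^k)$ if $\chi D^{k-1}=\e$, and $a_k=0$ otherwise.

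Let $D$ have order $m$, and let $n\ge1$. In $Z_n(\chi)$, expand $g_D(1,f)$ over
the residues $\lambda s$ with $s$ monic and $\deg s<n$, and sum over $f$ first.
That sum vanishes unless the character $D(N_s(f))\chi(f(0))$ modulo $ts$ is
trivial. If $\chi$ is not a power of $D$, this never happens and \eqref{rec} is
clear.

Let $\chi=\oD^i$ with $0\le i<m$. The character is trivial exactly when
$s=t^ih^m$ with $h$ monic. The sum over $f$ is then
$q^n\prod_{\pi\mid th}(1-q^{-\deg\pi})$. The sum over $\lambda$ is $G(D^n)$ if
$\deg s=n-1$. For smaller degrees it is $q-1$ if $m\mid n$, and $0$ otherwise.
In the surviving cases the reciprocity sign $\gamma^{n\deg s}$ is $1$. An Euler
product gives
\[
\sum_hu^{\deg h}\prod_{\pi\mid th}(1-q^{-\deg\pi})=(1-q^{-1})N,\qquad
N=\frac{1-u}{(1-qu)(1-u/q)}.
\]
Put $u=(qT)^m$ and $Y_i=(1-q^{-1})G(D^{i+1})(qT)^{i+1}$. The proposed values have
$\sum a_kT^k=1-Y_i/(1-u)$.

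If $i=m-1$, then $Y_i=-(1-q^{-1})u$, and
\[
\sum_nZ_n(\chi)T^n=1+N\Bigl(Y_i+\frac{(q-1)^2u^2}{q(1-u)}\Bigr)=\frac{1-u}{1-u/q}.
\]
This is the reciprocal of $\sum a_kT^k$. Only multiples $k$ of $m$ occur, so
\eqref{rec} holds.

If $i<m-1$, then
\[
\sum_nZ_n(\chi)T^n=1+N\Bigl(Y_i+\frac{(q-1)^2u}{q(1-u)}\Bigr)=N(1-u+Y_i).
\]
For $k\equiv i+1\pmod m$ we have $\chi D^{2k}=\oD^{m-2-i}$. Also
$\gamma^{i+1}Y_iY_{m-2-i}=(q-1)^2u/q$. So the left sides of \eqref{rec}, for
$n\ge0$, have the generating function
\[
N(1-u+Y_i)-NY_i-\frac{N(q-1)^2u}{q(1-u)}=1.
\]
This proves \eqref{Om}.

\step{Step 4: Conclusion.}
Apply the rule of Step 2 to both sides of \eqref{star}. Note that
$\chi(-1)^k=1$ whenever $\omega_k(\chi,D)\ne0$.

On the left, the only pole is $1$, with character $C\oD$. A root of multiplicity
$k$ there contributes $q^k\omega_k(C\oD,D)$, times $\oA^k(1-Z)$ for odd $q$ or
$\psi(kx/(1+x)^2)=1$ for even $q$. In both cases the second factor equals
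$D^{2k}((1-x)/(1+x))$. By \eqref{mult}, the other roots contribute
$q^{n-k}P_{n-k}$.

On the right, the poles are $1$ and $x^{-2}$, each with character $C$, and the
discriminant carries $D^2$. Let $f=(t-1)^k(t-x^{-2})^lh$. The roots at the poles
contribute
\[
q^{k+l}\,\omega_k(C,D^2)\,\omega_l(C,D^2)\,C^{k+l}(1-x^2)\,\oB^l(x^2).
\]
The cross terms from \eqref{mult} are
\[
D^{4kl}(1-x^2)\,\oD^{4l(n-l)}(x^2)\,D^{4k}(N_h(t-1))\,D^{4l}(N_h(1-x^2t)).
\]
Summing over $h\in M_{n-k-l}$ and dividing \eqref{star} by $q^n$, we obtain
\eqref{all}. This proves Theorem 4.

\begin{thebibliography}{99}

\bibitem{An} G. W. Anderson, The evaluation of Selberg sums,
C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 469--472.

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{Br} T. Braden, Hyperbolic localization of intersection cohomology,
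Transform. Groups 8 (2003), 209--216.

\bibitem{vdB} F. J. van de Bult, Two multivariate quadratic transformations of
elliptic hypergeometric integrals, arXiv:1109.1123.

\bibitem{Ev} R. J. Evans, The evaluation of Selberg character sums,
Enseign. Math. 37 (1991), 235--248.

\bibitem{EG} R. Evans and J. Greene, A quadratic hypergeometric ${}_2F_1$
transformation over finite fields, arXiv:1511.00020.

\bibitem{FLNO} V. A. Fateev, A. V. Litvinov, A. Neveu and E. Onofri,
A differential equation for a four-point correlation function in Liouville field
theory and elliptic conformal blocks, J. Phys. A 42 (2009), 304011.

\bibitem{FLRST} J. Fuselier, L. Long, R. Ramakrishna, H. Swisher and F.-T. Tu,
Hypergeometric functions over finite fields, arXiv:1510.02575.

\bibitem{Gr} J. Greene, Hypergeometric functions over finite fields,
Trans. Amer. Math. Soc. 301 (1987), 77--101.

\bibitem{HJS} L. Hadasz, Z. Jask\'olski and P. Suchanek, Recursive
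representation of the torus 1-point conformal block,
J. High Energy Phys. 2010, no. 1, 063.

\bibitem{HT} J. W. Hoffman and F.-T. Tu, Transformations of hypergeometric
motives, arXiv:2003.05031.

\bibitem{Ka} N. M. Katz, \emph{Convolution and Equidistribution},
Ann. of Math. Stud. 180, Princeton Univ. Press, 2012.

\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{Na} H. Nagoya, Realizations of affine Weyl group symmetries on the
quantum Painlev\'e equations by fractional calculus,
Lett. Math. Phys. 102 (2012), 297--321.

\bibitem{Ot} N. Otsubo, Hypergeometric functions over finite fields,
arXiv:2108.06754.

\bibitem{Pa} S. J. Patterson, Selberg sums -- a new perspective,
arXiv:1411.7600.

\bibitem{RV} E. M. Rains and M. Vazirani, Quadratic transformations of
Macdonald and Koornwinder polynomials, arXiv:math/0606204.

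\bibitem{We} A. Weil, Sur certains groupes d'op\'erateurs unitaires,
Acta Math. 111 (1964), 143--211.

\end{thebibliography}
\end{document}
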